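\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\K{\mathbb{K}}
\def\AA{\mathbb{A}}
\def\T{\mathcal{T}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\bH{\overline{\mathcal{H}}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\fI{\mathfrak{I}}
\def\one{\mathbf{1}}
\def\CSL{\mathcal{C}^\mathrm{SL}}
\def\hCSL{\widehat{\mathcal{C}}^\mathrm{\,SL}}
\def\FSL{\mathcal{F}^\mathrm{SL}}
\def\loc{\langle\text{local knots}\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cov}{cov}

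\begin{document}

\title[Homomorphisms of the string link concordance group]
{Homomorphisms of the string link concordance group at every level of
the solvable filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We construct rational-valued homomorphisms on the whole concordance
  group of $m$-component string links, $m\ge2$.  Some of them extend
  signatures of Cha's Hirzebruch-type invariants, which were known to be
  additive on string links with vanishing Milnor invariants.  The others
  are triple linking numbers in iterated covers.  As an application we
  show that every successive quotient of the Cochran-Orr-Teichner
  filtration, at integer and half-integer levels alike, has infinite
  rank even in the abelianization of the whole group modulo local knots.
  In particular $\mathcal F_{(n.5)}/\mathcal F_{(n+1)}$ is nontrivial
  for two-component string links and every $n$.  We also show that for
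  $n\ge1$ the quotient $\mathcal F_{(n)}/\mathcal F_{(n.5)}$ contains
  infinitely many independent elements of order $2^j$ for every~$j$.
\end{abstract}

\maketitle

\section{Introduction and main results}

In \cite{Cha09}, Cha showed that the Hirzebruch-type invariants of
\cite{Cha10} are homomorphisms on a certain subgroup of the string link
concordance group, and used them to study the solvable filtration of
Cochran, Orr and Teichner \cite{COT}.  In this paper we construct
homomorphisms which are defined on the whole group, and we find enough
of them to detect every step of the filtration.  Manifolds are compact
and oriented.  Our obstructions are topological and our examples are
smooth, so the results hold in both categories.

\subsection{Hirzebruch-type invariants}

Let $\CSL$ be the concordance group of $m$-component string links
\cite{HL}.  Let $\Sigma$ be the disk with $m$ holes, so that
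$F=\pi_1(\Sigma)$ is free on meridians $x_1,\dots,x_m$.  For a string
link $\beta$ we write $E_\beta$ for the exterior and $M_\beta$ for the
zero surgery on the closure.  We regard $\Sigma$ as the bottom of
$E_\beta\subset M_\beta$.

For a prime $p$, a \emph{$p$-tower of height $n$} is a sequence
$\Sigma_n\to\cdots\to\Sigma_0=\Sigma$ of connected regular covers whose
deck groups are finite abelian $p$-groups.  A \emph{$p$-structure} $\T$
consists of such a tower and a character $\phi$ of $\pi_1(\Sigma_n)$
with values in the group $\Z_d$ of $d$th roots of unity, $d$ a power
of~$p$.  Suppose that $\T$ extends to a tower $\{M_k\}$ of $M_\beta$ and
a character $\phi$ of $\pi_1(M_n)$, and that $M_n$ bounds a 4-manifold
$V$ over~$\Z_d$.  The Witt class of the twisted intersection form of $V$
minus that of the untwisted form is the invariant
\[
\lambda_\T(\beta)=\lambda(M_n,\phi)\in L^0(\Q(\zeta_d)).
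\]

The main theorem of \cite{Cha09} says that $\lambda_\T$ is a
homomorphism on the subgroup $\hCSL$ of $\widehat F$-string links, and
that it vanishes on the $(n.5)$-solvable members of this subgroup.  All
Milnor invariants of an $\widehat F$-string link vanish.  Song
\cite{Song} carried the homomorphisms over to homology cylinders with
vanishing Milnor invariants, and showed that this vanishing is exactly
the condition under which the invariants are defined for all
$p$-structures.

\subsection{Invariants of the string link concordance group}

A general string link moves $p$-structures around, and then they do not
extend over~$M_\beta$.  Our starting point is that there are towers of
every height which no string link can move in an essential way.  For
$h\in\frac12\Z_{\ge0}$, denote by $\FSL_{(h)}\subset\CSL$ the normal
subgroup of $(h)$-solvable string links \cite{COT,Har}.

\begin{theorem}\label{thm:homs}
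  Let $m\ge2$ and $n\ge0$.
  \begin{enumerate}
  \item There are a $2$-tower $\{\Sigma_k\}$ of height $n$ and a
    character $\chi_n\colon\pi_1(\Sigma_n)\to\Z$ with the following
    property.  For each root of unity $\omega\ne1$ of $2$-power order,
    put $\T=(\{\Sigma_k\},\omega^{\chi_n})$.  Then
    $\sign\lambda_\T$ extends from the string links with vanishing
    Milnor invariants to a homomorphism
    \[
    \kappa_{n,\omega}\colon\CSL\to\Q
    \]
    which vanishes on $\FSL_{(n.5)}$.
  \item For each power $q\ge8$ of $2$, a triple linking number in a
    cover of height $n+1$ defines a homomorphism
    $\mu_{n,q}\colon\CSL\to\Q$ which vanishes on $\FSL_{(n+1)}$.
  \item The restrictions of the $\kappa_{n,\omega}$ to $\FSL_{(n)}$ span
    an infinite-dimensional vector space, and so do the restrictions of
    the $\mu_{n,q}$ to $\FSL_{(n.5)}$.
  \end{enumerate}
\end{theorem}

The idea is as follows.  Take a cyclic cover of a 2-string link branched
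along the first strand, and keep two adjacent lifts of the second.  Any
two adjacent pairs differ by a deck transformation, and a pair of pants
has no pure mapping classes other than boundary twists.  So the
operation is multiplicative modulo boundary twists, without any
condition on linking numbers, and it can be iterated.  This builds on
the covering link calculus of Cha, Livingston and Ruberman \cite{CLR}
and Cha and Kim \cite{CK}, whose string link version is due to Cha and
Powell~\cite{CP}.

Along the way we also remove the $\widehat F$ hypothesis from Cha's
obstruction to $(n.5)$-solvability, for every $p$-structure
(Corollary~\ref{cor:vanish}).

\subsection{Structure of the Cochran-Orr-Teichner filtration}

Let $\cA$ be the abelianization of $\CSL/\loc$, and let $\cA_{(h)}$ be
the image of $\FSL_{(h)}$ in~$\cA$.  Our main application says that this
filtration of $\cA$ is nontrivial at every step.

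\begin{theorem}\label{thm:rank}
  For every $m\ge2$ and every $h\in\frac12\Z_{\ge0}$, the group
  $\cA_{(h)}/\cA_{(h+0.5)}$ has infinite rank.  When $h=n$ is an
  integer, an infinite independent family is represented by boundary
  string links on which Harvey's invariant $\rho_n$ vanishes.
\end{theorem}

For integer $h=n$, Harvey \cite{Har} and Cochran and Harvey \cite{CH}
proved that the subgroup of $\FSL_{(n)}/\FSL_{(n.5)}$ represented by
boundary string links has abelianization of infinite rank.  Cha
\cite{Cha09} proved this for $\widehat F$-string links and for the
kernel of~$\rho_n$.  These results hold modulo local knots, but they
concern the abelianizations of these subgroups.  They do not exclude that
the examples are products of commutators in $\CSL$, or even in
$\FSL_{(n)}$.  Theorem~\ref{thm:rank} implies each of these infinite
rank statements.

For $h=n.5$, Otto \cite{Otto} used Milnor invariants of iterated Bing
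doubles of links to show that $\FSL_{(n.5)}/\FSL_{(n+1)}$ contains an
infinite cyclic group when $m\ge3\cdot2^{n+1}$.  We know of no earlier
result for fixed $m$ and all~$n$.  Theorem~\ref{thm:rank} gives infinite
rank for all $m\ge2$.  Milnor invariants of bounded length factor
through a finitely generated nilpotent quotient of $\CSL$ \cite{HL}, so
the rank remains infinite if we require them to vanish up to any
prescribed length.

\subsection{Torsion}

For knots, the quotient at level $n=0$ has torsion of exponent~4
\cite{Lev69}, and Cochran, Harvey and Leidy \cite{CHL} found 2-torsion
at the levels $n\ge2$.  Cha \cite{Cha10,Cha09} found 2-torsion links
deep in the filtration.  In high dimensions the torsion of the boundary
link cobordism group has exponent~8, by Sheiham \cite{She}.  It turns
out that there is no such bound for the graded quotients.

\begin{theorem}\label{thm:torsion}
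  For every $m\ge2$ and $n\ge1$, the image of $\FSL_{(n)}$ in
  $\CSL/(\FSL_{(n.5)}\cdot\loc)$ contains a subgroup isomorphic to
  \[
  \Z^\infty\oplus\bigoplus_{j\ge1}(\Z_{2^j})^\infty
  \]
  which is generated by boundary string links.  The same string links
  generate a subgroup of $\FSL_{(n)}/\FSL_{(n.5)}$ of this form.
\end{theorem}

We note some limits of these results.  Theorem~\ref{thm:homs} concerns
particular towers and the signature part of~$\lambda_\T$.  The
$\mu_{n,q}$ vanish on knots and boundary links, for which we do not
settle whether $(n.5)$-solvability implies $(n+1)$-solvability.  The
elements in Theorem~\ref{thm:torsion} are not claimed to have finite
order in $\CSL$, or to survive in~$\cA$.

\section{Invariants of string links}\label{sec:invariants}

We write $R=\Z_{(p)}$ and $I=[0,1]$.  The following standard lemma is a
form of an argument of Levine~\cite{Lev94}.

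\begin{lemma}\label{lem:local}
  Let $\Gamma$ be a finite abelian $p$-group or a finitely generated
  free abelian group.  Let $\cO$ be the localization of $\Z\Gamma$ at
  the kernel of the augmentation $\Z\Gamma\to\FF_p$.  For a finite
  CW-pair $(A,B)$ with a homomorphism $\pi_1(A)\to\Gamma$, the complex
  $C_*(A,B;\cO)$ is homotopy equivalent to a free complex whose
  differential vanishes modulo the maximal ideal.  Its rank in degree
  $i$ is $\dim H_i(A,B;\FF_p)$.  In particular, if $\Gamma$ is a
  $p$-group, the $\Gamma$-covers satisfy
  \[
  \dim H_i(A_\Gamma,B_\Gamma;\FF_p)\le|\Gamma|\dim H_i(A,B;\FF_p).
  \]
\end{lemma}

\begin{proof}
  A matrix entry of the differential which is not in the maximal ideal
  is a unit, and can be used to cancel a pair of generators.  For the
  last statement, note that $R\Gamma$ is local, so $\cO=R\Gamma$.
\end{proof}

\subsection{Cylinders}

Let $S$ be a connected planar surface with nonempty boundary.  A
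\emph{cylinder over $S$} is a 3-manifold $E$ with a \emph{marking}
$\partial E=\partial(S\times I)$ such that $H_*(E,S\times\{i\};R)=0$ for
$i=0,1$.  The two inclusions of $S$ agree on $H_1$, because $H_1(S)$ is
generated by boundary circles.  The \emph{closure} of $E$ is
$M_E=E\cup_\partial-(S\times I)$.  A proper arc $\gamma\subset S$ gives
a loop $\ell_\gamma=\partial(\gamma\times I)$ in $\partial E$, which
bounds a disk in~$M_E$.  With the zero framing, $E_\beta$ is a cylinder
over $\Sigma$ whose closure is~$M_\beta$.

Cylinders up to homeomorphism form a monoid $\cH(S)$ under stacking.
For a boundary circle $c$ of $S$, changing the marking by a Dehn twist
along $c\times\{\frac12\}$ amounts to multiplying by an invertible
central element~$T_c$.  Let $\bH(S)$ be the quotient of $\cH(S)$ by the
group generated by the~$T_c$.

Suppose $S\subset S'$ and $S'-S$ is a union of open disks.  We call
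their boundaries the \emph{capped circles}.  Gluing in the products of
the disks with $I$ defines \emph{capping} homomorphisms
$\cH(S)\to\cH(S')$ and $\bH(S)\to\bH(S')$.  The closure of the capped
cylinder is obtained from $M_E$ by surgery on the capped circles $c$,
framed by the annuli $c\times I$.

\begin{definition}
  A string link $\beta$ is \emph{flat} along a $p$-tower $\{\Sigma_k\}$
  if the tower is the restriction of a $p$-tower $\{M_k\}$ of $M_\beta$,
  and $H_1(\Sigma_k;R)\to H_1(M_k;R)$ is an isomorphism for each~$k$.
\end{definition}

In this case $\{M_k\}$ is unique.  A character of $\pi_1(\Sigma_k)$ with
values in an $R$-module extends uniquely to $\pi_1(M_k)$, and we denote
the extension by the same letter.

\begin{lemma}[cf.\ \cite{Cha09,Song}]\label{lem:milnor}
  A string link with vanishing Milnor invariants is flat along every
  $p$-tower.
\end{lemma}

\begin{proof}
  By Milnor \cite{Mil}, $F\to\pi_1(M_\beta)$ induces isomorphisms on all
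  lower central quotients, hence on pro-$p$ completions.  The group
  $\pi_1(\Sigma_k)$ is the preimage of an open subgroup of the
  completion.  Let $\pi_1(M_k)$ be its preimage in $\pi_1(M_\beta)$.
  This open subgroup is the pro-$p$ completion of both preimages, so we
  get an isomorphism on $H_1(-;\Z_{p^a})$ for all $a$, and hence on
  $H_1(-;R)$.
\end{proof}

\subsection{A covering operator}\label{sub:cover}

For the rest of this section $p=2$.  Let $P\supset\Sigma$ be the pair of
pants obtained by filling all holes but the first two.  Its group $F_2$
is free on the images $x,y$ of $x_1,x_2$.  We denote the inner boundary
circles by $x,y$ too.  The outer boundary $z$ carries the basepoint and
reads~$xy$.

For a power $q$ of 2, let $P^q$ be the cover of $P$ given by
$\varphi\colon F_2\to\Z/q\Z$ with $\varphi(x)=1$, $\varphi(y)=0$.  It is
planar.  Its boundary consists of $\tilde x$, $\tilde z$, and $q$
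circles over $y$, which are represented by
\[
y_j=x^jyx^{-j}
\]
and indexed by $j$ modulo~$q$.  The deck group permutes the $y_j$
cyclically.

\begin{lemma}\label{lem:cov}
  Taking $q$-fold cyclic covers defines a homomorphism
  $\cov_q\colon\bH(P)\to\bH(P^q)$.  Each element of the image has a
  representative over which the deck group action on
  $\partial(P^q\times I)$ extends.
\end{lemma}

\begin{proof}
  For $E\in\cH(P)$, the character $\varphi$ extends uniquely to
  $\pi_1(E)$.  Call the marking \emph{adapted} if $\varphi|_{\partial E}$
  extends over $P\times I$.  Equivalently $\varphi$ kills the two loops
  $\ell_\gamma$ given by arcs from $z$ to $x$ and from $z$ to~$y$.
  Multiplication by $T_x^aT_y^bT_z^c$ changes these two values of
  $\varphi$ by $\pm a\pm c$ and~$\pm c$.  Hence each class in $\bH(P)$
  has an adapted representative, unique up to $T_x^q$, $T_y$
  and~$T_z^q$.

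  An adapted marking lifts to an identification of the boundary of the
  cover $E^q$ with $\partial(P^q\times I)$.  Two lifts differ by a deck
  transformation, which extends over~$E^q$.  By Lemma~\ref{lem:local},
  $E^q$ is a cylinder.  The twists $T_x^q$, $T_y$, $T_z^q$ lift to
  $T_{\tilde x}$, $\prod_jT_{y_j}$, $T_{\tilde z}$, so the class of $E^q$
  in $\bH(P^q)$ is well defined.  Finally a product of adapted cylinders
  is adapted, and its cover is the product of the covers.
\end{proof}

Fill all boundary circles of $P^8$ except $y_1$, $y_2$ and~$\tilde z$.
Since $(xy)^8=y_1y_2\cdots y_8x^8$, we can identify the result with $P$
so that $P^8\subset P$ induces the homomorphism
\[
\psi\colon\pi_1(P^8)\to F_2,\qquad \psi(y_1)=x,\quad\psi(y_2)=y,
\]
which kills $x^8$ and $y_3,\dots,y_8$.  Let $\Phi$ be the endomorphism of
$\bH(P)$ given by $\cov_8$ followed by this capping.  For a string link
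$\beta$, cap $E_\beta$ to a cylinder over $P$ and apply $\Phi$ $n$
times.  We obtain an element $\Phi_n(\beta)\in\bH(P)$ with
$\Phi_n(\beta\beta')=\Phi_n(\beta)\Phi_n(\beta')$.

The corresponding tower is defined as follows.  Start with
$\Sigma_0=\Sigma\subset P$.  Given $\Sigma_k\subset P$, let
$\Sigma_k^q\subset P^q$ be its preimage, and put
\[
\Sigma_{k+1}=\Sigma_k^8\subset P^8\subset P.
\]
In each of these inclusions the complement is a union of disks.  The
tower $\{\Sigma_k\}_{k\le n}$ has height $n$, and adding $\Sigma_n^q$ on
top gives a tower of height $n+1$.

\begin{lemma}\label{lem:compare}
  If $\beta$ is flat along $\{\Sigma_k\}_{k\le n}$, then $M_n$ is the
  closure of a cylinder $E_n$ over $\Sigma_n$ whose capping represents
  $\Phi_n(\beta)$.  If $\beta$ is also flat along the tower ending in
  $\Sigma_n^q$, then the top cover $M_n^q$ is the closure of a cylinder
  $E_n^q$ over $\Sigma_n^q$ whose capping represents
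  $\cov_q\Phi_n(\beta)$.
\end{lemma}

\begin{proof}
  Let $E_k$ be the preimage of $E_\beta$ in $M_k$, and use induction.
  The character of $M_k$ which defines the next cover kills the capped
  circles.  So it extends over the capped cylinder, where it
  equals~$\varphi$.  It kills each $\ell_\gamma$ with
  $\gamma\subset\Sigma_k$, because $\ell_\gamma$ bounds a disk in~$M_k$.
  Thus the capped cylinder is adapted, and its cover is the capping of
  the cover of~$E_k$.
\end{proof}

\subsection{Signatures}

If $N$ is a closed 3-manifold with a character $\phi$ to $\Z_d$, then
some multiple $kN$ bounds a 4-manifold $V$ over $\Z_d$.  The number
$\sigma(N,\phi)=\frac1k(\sign_\phi V-\sign V)$ depends only on $(N,\phi)$
\cite{CG}.  It equals $\sign\lambda(N,\phi)$ when the latter is defined.

Let $\AA\supset P$ be the annulus obtained by filling~$z$.  For
$Y\in\cH(\AA)$, let $\chi\colon H_1(Y)\to R$ be the homomorphism with
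$\chi(x)=1$; thus $\chi(y)=-1$.  Put $e(Y)=\chi(\ell_\gamma)$, where
$\gamma$ is an arc across~$\AA$.  Then $e$ is additive.  The group of
twists is generated by an element $T$ with $e(T)=1$.  Fix a root of unity
$\omega\ne1$ whose order $d$ is a power of~2.  The character
$\omega^\chi$ makes sense because $R/dR=\Z/d\Z$.

\begin{proposition}\label{prop:kappa}
  There is a homomorphism $\kappa_\omega\colon\bH(\AA)\to\Q$ such that
  $\kappa_\omega(Y)=\sigma(M_Y,\omega^\chi)$ whenever $e(Y)=0$.
\end{proposition}

\begin{proof}
  Let $\cH_d\subset\cH(\AA)$ be the submonoid on which $e\in dR$.  For
  $Y\in\cH_d$, the character $\omega^\chi$ extends over~$M_Y$.  Given
  $Y,Y'\in\cH_d$, put $e=e(Y)$ and $e'=e(Y')$.  Glue $M_Y\times I$ to
  $M_{Y'}\times I$ by identifying the solid tori $\AA\times I$ in their
  top faces through the reflection of~$I$.  We get a cobordism $U$ over
  $\Z_d$ from $M_Y\sqcup M_{Y'}$ to~$M_{YY'}$.

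  Since $\omega\ne1$, the solid torus has no twisted homology.  By
  Mayer-Vietoris the twisted $H_2$ of $U$ comes from the boundary, so the
  twisted signature is zero.  If $ee'=0$, the core of the solid torus is
  rationally nonzero in $M_Y$ or $M_{Y'}$, and $\sign U=0$ for the same
  reason.  If $ee'\ne0$, then $H_2(U;\Q)$ is spanned by one class, formed
  from rational null-homologies of the core on the two sides.  The core
  has meridian $\ell_\gamma$ and longitude $x$, and $\ell_\gamma=ex$ in
  $H_1(Y;\Q)$.  So its self-linking in $M_Y$ is $\pm1/e$, and the class
  has square $\epsilon(1/e+1/e')$ for a universal sign~$\epsilon$.  In
  all cases
  \[
  \sign U=\epsilon\bigl(\sgn e+\sgn e'-\sgn(e+e')\bigr).
  \]
  It follows that $\sigma(M_Y,\omega^\chi)\pm\sgn e(Y)$ is additive on
  $\cH_d$ for one choice of sign.  Subtract a rational multiple of $e(Y)$
  to make it vanish on~$T^d$.  Each class in $\bH(\AA)$ has a
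  representative in $\cH_d$, unique up to $T^d$, so the result descends
  to~$\bH(\AA)$.
\end{proof}

We define $\kappa_{n,\omega}(\beta)$ by capping $\Phi_n(\beta)$ to $\AA$
and applying~$\kappa_\omega$.  It is additive in~$\beta$.  Let $\chi_n$ be
the restriction of $\chi$ to $\Sigma_n\subset P\subset\AA$.

\begin{proposition}\label{prop:kappa-flat}
  If $\beta$ is flat along $\{\Sigma_k\}_{k\le n}$, then
  $\kappa_{n,\omega}(\beta)=\sigma(N,\omega^{\chi_n})$, where $N$ is
  obtained from $M_n$ by surgery on the capped circles of
  $\Sigma_n\subset\AA$.  If $\beta$ has vanishing Milnor invariants, then
  $\kappa_{n,\omega}(\beta)=\sign\lambda(M_n,\omega^{\chi_n})$.
\end{proposition}

\begin{proof}
  Let $Y$ be $E_n$ capped to~$\AA$, so that $M_Y=N$.  Since $\chi_n$
  extends over $M_n$, we have $e(Y)=0$.  The first claim follows from
  Lemma~\ref{lem:compare} and Proposition~\ref{prop:kappa}.

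  Now assume that the Milnor invariants vanish.  The invariant
  $\lambda(M_n,\omega^{\chi_n})$ is defined because $\chi_n$ has infinite
  cyclic image and $\Omega_3(B\Z)=0$.  Apply Lemma~\ref{lem:milnor} to
  the tower extended by the cover for $\omega^{\chi_n}$, and take
  eigenspaces of the deck group.  This shows that
  $H_1(\Sigma_n)\to H_1(M_n)$ is an isomorphism with both twisted and
  untwisted complex coefficients.  With either coefficients the capped
  circles are linearly independent in $H_1(\Sigma_n)$, since
  $H_2(\AA)=0$.  Hence all of $H_2$ of the trace of the surgery comes
  from $M_n$, and both signatures of the trace vanish.
\end{proof}

\subsection{Triple linking numbers}

The triple linking number of 3-string links is not additive in general.
We show that it becomes additive when two of the linking numbers agree,
as they do for three consecutive lifts of a strand.

Let $S\supset P^q$ be obtained by filling all boundary circles except
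$y_0,y_1,y_2$ and~$\tilde z$.  Choose disjoint arcs $\gamma_j$ from the
basepoint on $\tilde z$ to $y_j$, $j=0,1,2$, with corresponding free
generators $m_j$ of~$\pi_1(S)$.  For $E\in\cH(S)$, write
$\ell_j=\ell_{\gamma_j}$.  We orient it so that the copy of $m_j$ in the
top of $E$ is $\ell_j^{-1}m_j\ell_j$.  Let $a_0,a_1,a_2\in H^1(E;\Q)$ be
dual to $m_0,m_1,m_2$, and put $l_{ij}=a_i(\ell_j)$.  These numbers are
additive under stacking and independent of the arcs.  They are symmetric,
because $a_i\cup a_j$ evaluates on $[\partial E]$ to both $0$ and
$\pm(l_{ij}-l_{ji})$.

Call $E$ \emph{balanced} if $l_{01}=l_{21}$.  The balanced cylinders form
a submonoid containing the twists.  The capping of any element in the
image of $\cov_q$ is balanced: the deck group action gives
$l_{01}=l_{12}$.

Let $\mathsf H$ be the Heisenberg group $\Q^3$ with product
\[
(a,b,c)(a',b',c')=(a+a',b+b',c+c'+ab').
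\]
It is a central extension of $\Q^2$ by $\Q$, and $H^*(E,S;\Q)=0$.  So each
homomorphism $\pi_1(S)\to\mathsf H$ extends uniquely to~$\pi_1(E)$.  Let
$\tau_E$ be the extension of
\[
m_0\mapsto(1,0,0),\qquad m_1\mapsto(0,0,0),\qquad m_2\mapsto(0,1,0).
\]

\begin{proposition}\label{prop:mu}
  There is a homomorphism $\mu$ from balanced cylinders modulo twists to
  $\Q$ such that $\mu(E)=c$ whenever $\tau_E(\ell_1)=(0,0,c)$.
\end{proposition}

\begin{proof}
  We have $\tau_E(\ell_j)=(l_{0j},l_{2j},*)$.  So for balanced $E$ the
  element $\tau_E(\ell_1)$ lies in the subgroup $\mathsf A=\{(a,a,c)\}$.
  The map $(a,a,c)\mapsto(a,c-a^2/2)$ identifies $\mathsf A$ with the
  vector space~$\Q^2$.

  Put $l=l_{02}=l_{20}$.  Conjugating by $\ell_j$, we find that $\tau_E$
  sends the top copies of $m_0,m_1,m_2$ to $(1,0,l)$, $(0,0,0)$,
  $(0,1,-l)$.  By uniqueness, the restriction of $\tau_{EE'}$ to $E'$ is
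  $\tau_{E'}$ followed by the automorphism
  $(a,b,c)\mapsto(a,b,c+l(a-b))$.  This automorphism fixes $\mathsf A$
  pointwise.  The loop $\ell_1$ of $EE'$ is the product of those of $E$
  and~$E'$.  Therefore $E\mapsto\tau_E(\ell_1)$ is a homomorphism from
  balanced cylinders to~$\mathsf A$.

  It kills the twists $T_{y_j}$, and sends $T_{\tilde z}$ to an element
  with $a=\pm1$.  Define $\mu$ by projecting $\mathsf A$ onto
  $\{(0,0,c)\}$ along the line spanned by this element.
\end{proof}

We define $\mu_{n,q}(\beta)$ by capping $\cov_q\Phi_n(\beta)$ to $S$ and
applying~$\mu$.  It is additive in~$\beta$.  We also write $a_j$ for the
restriction of $a_j$ to $\Sigma_n^q\subset P^q\subset S$.

\begin{proposition}\label{prop:mu-flat}
  If $\beta$ is flat along the tower ending in $\Sigma_n^q$, then
  \[
  \mu_{n,q}(\beta)=\pm\langle a_0\cup a_1\cup a_2,[M_n^q]\rangle.
  \]
\end{proposition}

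\begin{proof}
  Use Lemma~\ref{lem:compare}, and move the arcs into~$\Sigma_n^q$.  By
  flatness $H_1(E_n^q;\Q)\cong H_1(M_n^q;\Q)$.  As $\ell_1$ bounds a disk
  in $M_n^q$, there is a relation $\ell_1^k=\prod_i[g_i,h_i]$ in
  $\pi_1(E_n^q)$ with $k>0$.  Applying $\tau$, we get
  \[
  k\,\mu_{n,q}(\beta)=\sum_i\bigl(a_0(g_i)a_2(h_i)-a_2(g_i)a_0(h_i)\bigr).
  \]
  The relation and $k$ copies of the disk $\gamma_1\times I$ give a map
  of a closed surface to~$M_n^q$.  The right hand side is, up to sign,
  the value of $a_0\cup a_2$ on this surface.  The surface meets a curve
  $\delta$ in the middle level of $\Sigma_n^q\times I\subset M_n^q$
  algebraically $k\,\gamma_1\cdot\delta=\pm k\,a_1(\delta)$ times.  Such
  curves span $H_1(M_n^q;\Q)$, so the surface is Poincar\'e dual to
  $\pm ka_1$.
\end{proof}

\section{Obstructions to being $(h)$-solvable}

We recall the definition from \cite{COT}, writing $G^{(n)}$ for the
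derived series of a group~$G$.  A string link with vanishing linking
numbers is \emph{$(n)$-solvable} if $M_\beta$ bounds a spin 4-manifold
$W$, called an \emph{$(n)$-solution}, with the following properties.  The
map $H_1(M_\beta)\to H_1(W)$ is an isomorphism.  With $\pi=\pi_1(W)$ and
$b_2(W)=2r$, there are classes
\[
u_1,\dots,u_r,v_1,\dots,v_r\in H_2(W;\Z[\pi/\pi^{(n)}])
\]
such that the equivariant intersections and self-intersections of the
$u_i$ vanish, and the intersection of $u_i$ with $v_j$ is~$\delta_{ij}$.
It is an \emph{$(n.5)$-solution} if in addition the $u_i$ are images of
classes $\tilde u_i$ over $\Z[\pi/\pi^{(n+1)}]$ whose intersections and
self-intersections vanish.  For spin $W$ and torsion-free coefficient
groups, the conditions on self-intersections follow from the others.

The next theorem is a version of Cha's Covering Solution Theorem
\cite{Cha09}, with its hypothesis on torsion in $H_1$ now part of the
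conclusion.  Here $p$ is any prime.

\begin{theorem}\label{thm:cover}
  Let $W$ be an $(n)$-solution for $\beta$.  Every $p$-tower
  $\{\Sigma_k\}$ of height $n$ is the restriction of a $p$-tower
  $\{W_k\}$ of $W$.  With $M_k=\partial W_k$, the following hold.
  \begin{enumerate}
  \item The maps $H_1(\Sigma_k;R)\to H_1(M_k;R)\to H_1(W_k;R)$ are
    isomorphisms.  In particular $\beta$ is flat along the tower.
  \item $\dim H_2(W_n;\FF_p)=2s$, where $s$ is $r$ times the degree of
    $W_n\to W$.
  \item If $W$ is an $(n.5)$-solution, there are $s$ classes in
    $H_2(W_n;\Z[H_1(W_n)])$ on which the intersection form vanishes, and
    whose images in $H_2(W_n)$ have dual classes.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We have $H_1(W,\Sigma)=H_1(M_\beta,\Sigma)=0$.  The groups $H_1(W)$ and
  $H_2(W)\cong H^2(W,M_\beta)$ are free, so
  $\dim H_2(W,\Sigma;\FF_p)=2r$.

  We prove (1) by induction on $k$, the case $k=0$ being clear.  By (1)
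  for $k-1$, the character defining $\Sigma_k$ extends over $W_{k-1}$
  and defines~$W_k$.  Let $D$ be the degree of $W_k\to W$.  Repeated use
  of Lemma~\ref{lem:local} gives
  \[
  H_1(W_k,\Sigma_k;R)=H_1(M_k,\Sigma_k;R)=0,\qquad
  \dim H_2(W_k,\Sigma_k;\FF_p)\le2rD.
  \]
  Since $k\le n$, we have $\pi^{(n)}\subset\pi_1(W_k)$.  Translate the
  $u_i$ and $v_i$ by representatives of the $D$ cosets of $\pi_1(W_k)$,
  and push them down to~$W_k$.  We get $2rD$ classes with intersection
  matrix
  $\left(\begin{smallmatrix}0&\one\\\one&*\end{smallmatrix}\right)$.
  Now $H_2(W_k)$ injects into $H_2(W_k,\Sigma_k)$ with any coefficients,
  as $H_2(\Sigma_k)=0$.  Therefore both groups have dimension $2rD$, over
  $\FF_p$ and over~$\Q$.  This gives (2), and shows that
  $H_1(\Sigma_k;\Q)\to H_1(W_k;\Q)$ is injective.  Since
  $H_1(\Sigma_k;R)$ is free, it injects into $H_1(W_k;R)$.  It surjects
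  onto both $H_1(M_k;R)$ and $H_1(W_k;R)$, which proves~(1).

  For (3), use the corresponding translates of the~$\tilde u_i$.  They
  push down to the maximal abelian cover of $W_n$, because
  $\pi^{(n+1)}\subset\pi_1(W_n)^{(1)}$.
\end{proof}

We will also use $\lambda(N,\phi)$ for characters to a finitely generated
free abelian group~$\Gamma$.  It is defined as before when $N$ bounds
over $\Gamma$, and lies in $L^0(\K)$, where $\K$ is the fraction field
of~$\Z\Gamma$.  It is independent of the bounding manifold.  Indeed the
bordism group $\Omega_4^{top}(B\Gamma)$ is generated by simply connected
manifolds and coordinate 4-tori, and for these the twisted and untwisted
Witt classes agree.  The definition is natural under inclusions
$\Gamma\subset\Gamma'$, so it applies to characters with values
in~$R^q$.  For $\Gamma=\Z_d$ we put $\K=\Q(\zeta_d)$.

\begin{lemma}\label{lem:lagrangian}
  Let $V$ be a connected 4-manifold with connected boundary and a
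  character $\phi\colon\pi_1(V)\to\Gamma$, where $\Gamma$ is $\Z_d$ or
  finitely generated free abelian.  Suppose $H_1(V,\partial V;\FF_p)=0$
  and $\dim H_2(V;\FF_p)=2s$.  Suppose the intersection form vanishes on
  classes $\tilde u_1,\dots,\tilde u_s\in H_2(V;\Z\Gamma)$ whose images
  in $H_2(V;\FF_p)$ have duals.  Then $\lambda(\partial V,\phi)=0$.
\end{lemma}

\begin{proof}
  Let $C$ be the complex for $V$ given by Lemma~\ref{lem:local}.  Then
  $C_2\cong\cO^{2s}$, and $C_3=0$ by duality.  So $H_2(V;\K)$ is a
  subspace of $C_2\otimes\K$, and the $\tilde u_i$ are elements of~$C_2$.
  Represent their Poincar\'e duals by cocycles.  These give a map
  $J\colon C_2\to\cO^s$ which on cycles is intersection with
  the~$\tilde u_i$.

  Modulo the maximal ideal, $C_2$ becomes $H_2(V;\FF_p)$.  The existence
  of duals shows that there $J$ is onto and the $\tilde u_i$ are
  independent.  Since $\cO$ is local, $J$ is onto and the $\tilde u_i$
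  span a summand of rank~$s$.  Thus they span an $s$-dimensional subspace
  $L\subset H_2(V;\K)$.  It is contained in the kernel of $J\otimes\K$,
  and equals this kernel by dimension.  So $L=L^\perp$ in $H_2(V;\K)$.
  Hence $L$ contains the radical, and its image is a Lagrangian of the
  nonsingular part of the form.  The same argument with $\Q$ in place of
  $\K$ applies to the untwisted form.
\end{proof}

Applying the lemma to $W_n$, we obtain the following.

\begin{corollary}\label{cor:vanish}
  Let $\beta$ be any $(n.5)$-solvable string link.  For every $p$-tower
  of height $n$ and every character $\phi$ of $\pi_1(\Sigma_n)$ to $\Z_d$
  or $R^q$, the invariant $\lambda(M_n,\phi)$ is defined and vanishes.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:homs}~(1) and~(2)]
  Take $p=2$ and the towers of Section~\ref{sub:cover}.  Let $W$ be an
  $(n.5)$-solution for~$\beta$.  Attach 2-handles to $W_n$ along the
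  capped circles of $\Sigma_n\subset\AA$, to get a 4-manifold $V$ bounded
  by the manifold $N$ of Proposition~\ref{prop:kappa-flat}.  The
  character $\chi_n$ extends over~$V$.  The capped circles are
  independent in $H_1(\Sigma_n;\FF_2)\cong H_1(W_n;\FF_2)$.  So
  $H_2(V;\FF_2)=H_2(W_n;\FF_2)$, and $H_1(V;\FF_2)$ is generated by the
  core of $\AA\subset N$.  By Theorem~\ref{thm:cover} and
  Lemma~\ref{lem:lagrangian}, $\kappa_{n,\omega}(\beta)=0$.

  Next let $W$ be an $(n+1)$-solution, and apply Theorem~\ref{thm:cover}
  to the tower ending in~$\Sigma_n^q$.  Then $\beta$ is flat, and
  $a_0,a_1,a_2$ extend over a 4-manifold bounded by~$M_n^q$.  So their
  triple product is zero, and $\mu_{n,q}(\beta)=0$ by
  Proposition~\ref{prop:mu-flat}.

  In particular both invariants vanish on string links with slice
  closure.  If $\beta$ and $\beta'$ are concordant, then
  $\beta\cdot(-\beta')$ and $\beta'\cdot(-\beta')$ have slice closures.
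  By additivity each invariant takes the same value on $\beta$
  and~$\beta'$.  So we have homomorphisms on~$\CSL$.  The comparison with
  $\sign\lambda_\T$ is Proposition~\ref{prop:kappa-flat}.
\end{proof}

\section{Local knots}

A \emph{local knot} is a split union of one possibly knotted strand and
$m-1$ trivial strands.  Local knots are central in~$\CSL$.  Let
$\operatorname{loc}(\beta)$ be the product of $m$ local knots which has
the same components as~$\beta$.  Then
$\Pi(\beta)=\beta\cdot\operatorname{loc}(\beta)^{-1}$ is an endomorphism
of $\CSL$ which kills local knots.

A sublink of an $(h)$-solvable link is $(h)$-solvable, as one sees by
attaching 2-handles to a solution along meridians of the deleted
components.  A split union of $(h)$-solvable knots is $(h)$-solvable, by
boundary connected sum.  So $\Pi$ preserves $\FSL_{(h)}$, and we obtain:

\begin{lemma}\label{lem:localknots}
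  The map $\Pi$ induces a homomorphism
  \[
  \CSL/(\FSL_{(h)}\cdot\loc)\to\CSL/\FSL_{(h)}.
  \]
  It takes the class of $\beta$ to the class of $\beta$ whenever all
  components of $\beta$ are $(h)$-solvable.
\end{lemma}

Consequently, in proving the independence of such string links modulo
$\FSL_{(h)}$, in the group or in its abelianization, we may ignore local
knots.

\section{Construction of examples}

From now on $p=2$, and $\Sigma_n$ and $\Sigma_n^q$ are the covers of
Section~\ref{sub:cover}.

\subsection{Construction of curves}

Regard $F_2$ as the subgroup of $F$ generated by $x_1$ and~$x_2$.  Define
an endomorphism $\eta$ of $F_2$ by
\[
\eta(x)=y_1y_{-1}^{-1},\qquad\eta(y)=y_2y_4^{-1}.
\]
Its image lies in $F_2^{(1)}$, so $\eta^n(F_2^{(k)})\subset F^{(n+k)}$.
The next lemma says that $\eta$ is undone by the covering operator.  The
same mechanism is familiar in the theory of self-similar
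groups~\cite{Nek}.

\begin{lemma}\label{lem:lifts}
  Let $w\in F_2^{(1)}$.  All lifts of $\eta^n(w)$ to $\Sigma_n^q$ are
  loops.  The $q$ lifts which start over the basepoint of $\Sigma_n$ are
  homotopic in $P^q$ to the $q$ lifts of~$w$.  All other lifts are
  null-homotopic in~$P^q$.
\end{lemma}

\begin{proof}
  The lifts are loops because $\eta^n(w)\in F^{(n+1)}$.  For
  $g\in F_2^{(1)}$, the eight lifts of $g$ to $P^8\subset P$ represent
  the elements $\psi_j(g)=\psi(x^jgx^{-j})$.  The homomorphisms
  $\psi_j\eta$ are given by the following table.
  \begin{equation}\label{eq:table}
    \begin{array}{c|cccccccc}
      j&0&1&2&3&4&5&6&7\\\hline
      \psi_j\eta(x)&x&y&x^{-1}&y^{-1}&1&1&1&1\\
      \psi_j\eta(y)&y&1&1&1&1&x^{-1}&y^{-1}&x
    \end{array}
  \end{equation}
  So $\psi_0\eta$ is the identity, and $\psi_j\eta$ kills $F_2^{(1)}$ for
  $j\ne0$.

  We claim that the lift of $\eta^n(w)$ at the basepoint of $\Sigma_n$
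  represents $w$ in $P$, and that the other lifts to $\Sigma_n$ are
  null-homotopic in~$P$.  This is clear for $n=0$.  For the inductive
  step, apply the claim for $n$ to $\eta(w)$ and use the table.  The
  lemma follows by lifting once more.
\end{proof}

Our string links are obtained by surgery, in a standard way.  Let
$\mathsf B_k$ be the exterior of a trivial $k$-string link in a ball, a
handlebody whose group is free on meridians $g_1,\dots,g_k$.  Given
$\alpha_1,\dots,\alpha_k\in F$, embed $\mathsf B_k$ in $\Sigma\times I$ so
that $g_i$ represents~$\alpha_i$.  By crossing changes among the handles
and by twisting them, we arrange that the embedding is isotopic in
$D^2\times I$ to the standard one.

Let $\ell\cup\ell'\subset\mathsf B_k$ be a framed link which is a Hopf
link in the ball, with $\ell$ zero-framed.  Surgery on it does not change
$D^2\times I$, so it turns the trivial string link into a string
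link~$\beta$.  Let $W$ be $\Sigma\times I\times I$ with 2-handles
attached along $\ell\cup\ell'$.  In our examples $\ell$ and $\ell'$ are
null-homologous in $\Sigma\times I$.  Their linking matrix is unimodular,
so $H_1(\Sigma)\cong H_1(\partial W)\cong H_1(W)$.  It follows that
$\beta$ has vanishing linking numbers and $\partial W=M_\beta$.  The
framings will be even, so that $W$ is spin.

\subsection{The integer levels}

Let $c=\sum_{i=1}^k\pm(1-\alpha_i)\in\Z F$ be an element of augmentation
zero.  Let $\ell\subset\mathsf B_k$ be the connected sum of $k$ Whitehead
curves, one around each strand.  It is null-homotopic in $\mathsf B_k$
and unknotted in the ball.  With the zero framing and suitable signs of
the clasps, its equivariant self-linking is
$\sum\pm(2-g_i-g_i^{-1})$.  Let $\ell'$ be a meridian of $\ell$ with
framing~2.  We denote by $\beta(c)$ any string link obtained in this way.
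Its 4-manifold has group $F$ and equivariant intersection matrix
\[
A(c)=\begin{pmatrix}c+\bar c&1\\1&2\end{pmatrix}.
\]

\begin{lemma}\label{lem:beta}
  Let $c_1,\dots,c_N\in\Z[F^{(n)}]$ have augmentation zero, and let
  $\beta=\prod_i\beta(c_i)^{\epsilon_i}$ with $\epsilon_i=\pm1$.
  \begin{enumerate}
  \item $\beta$ is an $(n)$-solvable boundary string link.  If $n\ge1$,
    its components are $(h)$-solvable for every~$h$.
  \item Suppose that over $\Z[F/F^{(n+1)}]$ the form
    $\bigoplus_i\epsilon_iA(c_i)$ vanishes on $N$ vectors with entries
    in $\Z[F^{(n)}]$, whose augmentations span a rank $N$ summand of
    $\Z^{2N}$.  Then $\beta$ is $(n.5)$-solvable.
  \item Let $\phi$ be a character, to $\Z_d$ or $R^q$, of the top cover
    of a $2$-tower of height~$n$.  For a point $s$ of this cover lying
    over the basepoint, let $\phi_s\colon\Z[F^{(n)}]\to\K$ be given by
    evaluating $\phi$ on lifts at~$s$.  Put $f_i=1-2(c_i+\bar c_i)$.
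    Then
    \[
    \lambda(M_n,\phi)=\sum_i\epsilon_i\sum_s
    \bigl(\langle2\rangle-\langle2\phi_s(f_i)\rangle\bigr).
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Stack the surgery links, taking the mirror image when
  $\epsilon_i=-1$.  Their components are null-homotopic in disjoint
  layers of $\Sigma\times I$.  So $M_\beta$ bounds a spin 4-manifold
  $W\simeq\Sigma\vee\bigvee^{2N}S^2$ with intersection matrix
  $\bigoplus\epsilon_iA(c_i)$.  The map $E_\beta\to W\to\Sigma$ restricts
  to the identity on the top and the bottom, so $\beta$ is a boundary
  string link.

  Over $\Z[F/F^{(n)}]$ each $A(c_i)$ becomes the hyperbolic integer
  matrix $A(0)$.  Hence $W$ is an $(n)$-solution.  The vectors in (2)
  become integer vectors spanning a summand, so they have duals, and $W$
  is then an $(n.5)$-solution.  A component of $\beta$ arises from the
  same construction with $m=1$ and the images of the $c_i$ in $\Z[\Z]$.
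  These images are zero if $n\ge1$.  This proves (1) and~(2).

  The lifts of the spheres form a basis of $H_2(W_n;\K)$, with
  intersection matrix
  $\bigoplus_{i,s}\epsilon_i\phi_s(A(c_i))$.  The untwisted form is
  hyperbolic.  Each $\phi_s(f_i)$ is nonzero, being the image of a unit
  of~$\cO$, and $\phi_s(A(c_i))$ diagonalizes to
  $\langle2\rangle\oplus\langle-\phi_s(f_i)/2\rangle$.  This gives~(3).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:homs}~(3) and~\ref{thm:rank},
  integer levels]
  For $k\ge1$ and $g\in F^{(n)}$, put
  \[
  \beta_k(g)=\beta(k(1-g))\cdot\beta(k(1-g^2))^{-1}.
  \]
  For $n\ge1$ let $\beta_k=\beta_k(\eta^n(x))$.  For $n=0$ let
  $\beta_k=\beta_k(x)\beta_k(y)\beta_k(xy)^{-1}$.  These are
  $(n)$-solvable boundary string links, and their components are
  $(n.5)$-solvable.  For $n=0$ the last claim follows from
  Lemma~\ref{lem:beta}~(2) with $m=1$: the form of each component is a
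  sum of a form, its negative, and copies of $\pm A(0)$.

  If $\phi_s(g)=e^{\sqrt{-1}\,\theta}$, then the factor $\beta(k(1-g))$
  contributes to the signature in Lemma~\ref{lem:beta}~(3) the amount
  \[
  S_k(\theta)=1-\sgn\bigl(1-4k(1-\cos\theta)\bigr).
  \]
  Let $\theta_k=\arccos(1-\frac1{4k})$, a decreasing sequence.  Then
  $S_k(\theta)$ is $0$ for $|\theta|<\theta_k$ and $2$ for
  $\theta_k<|\theta|\le\pi$.  For $n\ge1$, apply Lemma~\ref{lem:lifts} to
  $\eta^{n-1}(\eta(x))$ and $\Sigma_n=\Sigma_{n-1}^8$.  By
  \eqref{eq:table}, $\chi_n$ takes the value $\pm1$ on four lifts of
  $\eta^n(x)$ and vanishes on the rest.  For $n=0$ it takes the values
  $1,-1,0$ on $x,y,xy$.  Boundary links have vanishing Milnor invariants,
  so Proposition~\ref{prop:kappa-flat} gives
  \[
  \kappa_{n,\omega}(\beta_k)=C\bigl(S_k(\theta)-S_k(2\theta)\bigr)
  \qquad\text{for }\omega=e^{\sqrt{-1}\,\theta},
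  \]
  where $C=4$ for $n\ge1$ and $C=2$ for $n=0$.

  Given $k$, choose $\omega$ of 2-power order with $\theta$ slightly
  larger than~$\theta_k/2$.  Then $\kappa_{n,\omega}(\beta_k)\ne0$, and
  $\kappa_{n,\omega}(\beta_{k'})=0$ for $k'<k$.  So the
  $\kappa_{n,\omega}$ span an infinite-dimensional space on $\FSL_{(n)}$.
  By Theorem~\ref{thm:homs}~(1) and Lemma~\ref{lem:localknots}, the
  $\beta_k$ are linearly independent in $\cA_{(n)}/\cA_{(n.5)}$.

  Finally, for a boundary string link, $\rho_n$ is the von Neumann
  $\rho$-invariant of $M_\beta$ over $F/F^{(n+1)}$ \cite{Har}.  So it is
  the $L^2$-signature defect of~$W$.  The block $A(k(1-g))$ contributes
  the mean value of $S_k$ if $g\ne1$ in this torsion-free group, and $0$
  otherwise.  The contributions of $g$ and $g^2$ cancel, so
  $\rho_n(\beta_k)=0$.
\end{proof}

\subsection{The half-integer levels}

Here we use Borromean surgery \cite{Mat,GGP}, of which we recall two
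descriptions.  Let $\ell'\subset\mathsf B_3$ bound a standard punctured
torus $G$ whose two core curves are $g_2$ and~$g_3$.  Let $\ell$ be a
curve representing $g_1$ which meets $G$ transversely in one point, with
$\ell\cup\ell'$ a Hopf link in the ball.  Zero surgery on $\ell\cup\ell'$
turns $\mathsf B_3$ into the exterior $\mathsf B'$ of the Borromean
string link.  The maps from $H_1(\partial\mathsf B_3)$ to
$H_1(\mathsf B_3)$ and $H_1(\mathsf B')$ are onto with the same kernel,
and $\mathsf B'\cup_\partial-\mathsf B_3$ is the 3-torus.  Denote a
string link obtained from this surgery by
$\beta(\alpha_1,\alpha_2,\alpha_3)$.

\begin{lemma}\label{lem:borromean}
  Let $\alpha_1,\alpha_2,\alpha_3\in F^{(n+1)}$ and
  $\beta=\beta(\alpha_1,\alpha_2,\alpha_3)$.  Then $\beta$ is
  $(n.5)$-solvable, and its components are $(h)$-solvable for every~$h$.
  Moreover
  \[
  \mu_{n,q}(\beta)=\pm\sum_s\det\bigl(a_j(\alpha_{i,s})\bigr)_{i,j},
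  \]
  where $s$ runs over the points of $\Sigma_n^q$ above the basepoint and
  $\alpha_{i,s}$ is the lift of $\alpha_i$ at~$s$.
\end{lemma}

\begin{proof}
  The manifold $W$ has $b_2(W)=2$, and $\pi=\pi_1(W)$ is a quotient
  of~$F$.  Push $G$ slightly into the interior of $W$ and close it up
  with the core of the 2-handle on~$\ell'$.  This gives an embedded torus
  $u$ with trivial normal bundle, whose fundamental group maps
  into~$\pi^{(n+1)}$.  Since $\alpha_1\in[F^{(n)},F^{(n)}]$, the curve
  $\ell$ bounds a singular surface in $\Sigma\times I\times I$ whose
  fundamental group maps into~$F^{(n)}$.  We may take it to consist of a
  vertical annulus and a part lying deeper than~$G$.  Together with the
  core of the other 2-handle it forms a closed surface $v$ which meets
  $u$ in exactly one point.  So $W$ is an $(n.5)$-solution.  A component
  of $\beta$ arises from the same construction with $m=1$ and trivial
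  $\alpha_i$, where this argument applies for every~$n$.

  The manifold $M_\beta$ is obtained from the double of $\Sigma\times I$
  by replacing $\mathsf B_3$ with $\mathsf B'$.  Such a replacement does
  not change~$H_1$.  Each character defining the tower up to
  $\Sigma_n^q$ vanishes on all lifts of the~$\alpha_i$.  So, by induction
  along the tower, $\beta$ is flat, and $M_n^q$ is obtained from the
  double of $\Sigma_n^q\times I$ by replacing every lift of $\mathsf B_3$
  with~$\mathsf B'$.

  The triple product of $a_0,a_1,a_2$ is the degree of the corresponding
  map to the 3-torus.  On the double this degree is zero, as the map
  factors through a graph.  The replacement at $s$ adds the degree of
  the induced map on $\mathsf B'\cup-\mathsf B_3=T^3$.  Up to a universal
  sign this is the stated determinant.  Now apply
  Proposition~\ref{prop:mu-flat}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:homs}~(3) and~\ref{thm:rank},
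  half-integer levels]
  For a power $q\ge8$ of 2, put
  \[
  w_1=y_0y_{q/2}^{-1},\quad w_2=y_1y_0^{-1},\quad w_3=y_2y_0^{-1},\qquad
  \beta'_q=\beta(\eta^nw_1,\eta^nw_2,\eta^nw_3).
  \]
  The $w_i$ lie in $F_2^{(1)}$, so $\beta'_q\in\FSL_{(n.5)}$.  By
  Lemma~\ref{lem:lifts}, the sum which computes $\mu_{n,q'}(\beta'_q)$
  reduces to the same sum over the lifts of $w_1,w_2,w_3$ to~$P^{q'}$.
  The $l$th lifts have homology classes
  \[
  y_l-y_{l+q/2},\qquad y_{l+1}-y_l,\qquad y_{l+2}-y_l,
  \]
  with indices modulo~$q'$, and $a_j$ is the coefficient of~$y_j$.

  If $q'<q$, the first class is zero for all $l$, so
  $\mu_{n,q'}(\beta'_q)=0$.  If $q'=q$, the determinant vanishes unless
  $0,1,2$ all occur among $l,l+1,l+2,l+q/2$.  Since $q\ge8$ this forces
  $l=0$, and then the determinant is~$1$.  Thus
  $\mu_{n,q}(\beta'_q)=\pm1$.

  So the $\mu_{n,q}$ are linearly independent on $\FSL_{(n.5)}$.  By
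  Theorem~\ref{thm:homs}~(2) and Lemma~\ref{lem:localknots}, the
  $\beta'_q$ are linearly independent in $\cA_{(n.5)}/\cA_{(n+1)}$.
\end{proof}

\section{Torsion in the successive quotients}

We prove Theorem~\ref{thm:torsion} using characters of large rank.  The
torsion comes from sums of many hermitian squares.

\subsection{Forms of order $2^j$}

Fix $j\ge1$ and put $k=2^{j+1}$.  Let
$\Lambda=\Z[t_1^{\pm1},\dots,t_k^{\pm1}]$, with involution
$\bar t_i=t_i^{-1}$ and augmentation ideal~$\fI$.  Define
\[
w_i=1+2(t_{2i-1}-t_{2i}),\qquad u=2(t_1-1),\qquad
f=\sum_{i=1}^{2^j}(u\bar u)^{d(i)}\,w_i\bar w_i,
\]
where $d(i)$ is the number of ones in the binary expansion of $i-1$.
Each summand with $i>1$ is four times a hermitian element of~$\fI$, and
$w_1\bar w_1=1+2(v+\bar v)+4v\bar v$ with $v=t_1-t_2$.  Hence
\[
f=1-2(c+\bar c)\quad\text{for some }c\in\fI.
\]

\begin{lemma}\label{lem:pfister}
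  Over $\Lambda'=(1+\fI)^{-1}\Lambda$ there is a $2^j\times2^j$ matrix
  $D$ with $D^*D=f\one$ and $D\equiv\one$ modulo $2\fI\Lambda'$.
\end{lemma}

\begin{proof}
  We follow Pfister's construction \cite{Pf}.  The element $f$ is built
  from the $w_i\bar w_i$ by $j$ rounds of the operation
  $(f',f'')\mapsto f'+u\bar uf''$.  All elements which occur lie in
  $1+\fI$.  For $w_i\bar w_i$ use the $1\times1$ matrix~$(w_i)$.  Given
  matrices $D'$ and $D''$ for $f'$ and $f''$, use
  \[
  \begin{pmatrix}
    D'&-\bar u\,f'^{-1}D'D''^*D'\\ uD''&D'
  \end{pmatrix}.
  \]
  Both properties follow by direct multiplication, using that
  $D''D''^*=f''\one$.
\end{proof}

On the torus $|t_i|=1$ the function $f$ is nonnegative.  It vanishes
exactly where all the $w_i$ do, since $w_1=0$ implies $u\ne0$.  The
equation $w_i=0$ means that
\begin{equation}\label{eq:zeros}
  (t_{2i-1},t_{2i})=(-\bar\xi,\xi)\ \text{ or }\ (-\xi,\bar\xi),
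  \qquad\xi=\tfrac14\bigl(1+\sqrt{-15}\bigr).
\end{equation}

Fix a point $\theta^0\in\R^q$.  Let $\cM$ be the fraction field of the
ring of germs at $\theta^0$ of complex-valued real analytic functions,
with complex conjugation as involution.

\begin{lemma}\label{lem:order}
  Substitute $t_i=\exp(\sqrt{-1}\,L_i)$, where the $L_i$ are real linear
  functions on~$\R^q$, and let
  $X=\langle2\rangle-\langle2f\rangle\in L^0(\cM)$.  If
  $f(\theta^0)\ne0$, then $X=0$.  If $f(\theta^0)=0$ and the $L_i$ are
  linearly independent, then $X$ has order exactly~$2^j$.
\end{lemma}

\begin{proof}
  In the first case $f$ is the square of a real germ.  In the second,
  $2^jX=0$ by Lemma~\ref{lem:pfister}.  Suppose $2^{j-1}X=0$.  By Witt
  cancellation, $2^{j-1}\langle f\rangle$ is isometric to
  $2^{j-1}\langle1\rangle$.  So $f$ is a sum of $2^{j-1}$ norms, and
  \[
  g^2f=h_1^2+\dots+h_{2^j}^2
  \]
  for real analytic germs $g\ne0$ and~$h_i$.

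  There is no cancellation among the lowest order terms of real squares.
  So the lowest order homogeneous part $f_0$ of $f$ is a sum of at most
  $2^j$ squares of real rational functions.  At a point
  \eqref{eq:zeros}, the numbers $t_{2i-1}$ and $t_{2i}$ are linearly
  independent over~$\R$.  Hence the real and imaginary parts of all the
  $w_i$ have independent differentials.  Thus $f_0=X_1^2+\dots+X_k^2$ in
  suitable linear coordinates.  Specialize the remaining coordinates to
  generic real numbers.  Since $2^j<k$, we contradict Cassels' theorem
  \cite{Cas} that $X_1^2+\dots+X_k^2$ is not a sum of fewer than $k$
  squares in $\R(X_1,\dots,X_k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:torsion}}

Fix $n\ge1$.  The string links $\beta(c)$ with $c\in\Z[F^{(n)}]$ commute
modulo $\FSL_{(n.5)}$.  Indeed the form of a commutator is
$A\oplus A'\oplus-A\oplus-A'$, and Lemma~\ref{lem:beta}~(2) applies to the
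diagonal.  By Lemma~\ref{lem:beta}~(1) and Lemma~\ref{lem:localknots} we
may ignore local knots.  The $\beta_k$ of the previous section generate a
copy of $\Z^\infty$ in this abelian group.  It remains to find the
torsion.

Let $j_1,j_2,\ldots$ be a sequence in which each positive integer occurs
infinitely often.  Put $k_\nu=2^{j_\nu+1}$, and define powers of 2 by
\[
b_1=1,\qquad q_\nu=2k_\nu b_\nu,\qquad b_{\nu+1}=q_\nu.
\]
Let $f_\nu$ and $c_\nu$ be the elements $f$ and $c$ for $j=j_\nu$.  Write
each monomial of $c_\nu$ as a word in the $t_i$ and substitute
\[
t_i\mapsto\eta^{n-1}\bigl(y_{ib_\nu}y_0^{-1}\bigr)\in F^{(n)},\qquad
1\le i\le k_\nu.
\]
Let $\beta''_\nu$ be the string link associated with the resulting
element of $\Z[F^{(n)}]$.

\smallskip
\emph{The order of $\beta''_\nu$ divides $2^{j_\nu}$.}  We drop the
subscript~$\nu$.  As $F^{(n)}/F^{(n+1)}$ is abelian, the substitution
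defines a homomorphism $\Lambda\to\Z[F/F^{(n+1)}]$ of rings with
involution.  The form of the $2^j$th power of $\beta''$ is the image of
\[
\begin{pmatrix}(c+\bar c)\one&\one\\\one&2\cdot\one\end{pmatrix}.
\]
Write the matrix of Lemma~\ref{lem:pfister} as $D=\one+2Q$.  Choose
$s\in1+\fI$ such that $sQ$ has entries in~$\fI$.  The columns of
$\left(\begin{smallmatrix}s\one\\sQ\end{smallmatrix}\right)$ have Gram
matrix
\[
s\bar s\bigl((c+\bar c)\one+Q+Q^*+2Q^*Q\bigr)
=\tfrac12s\bar s\,(D^*D-f\one)=0.
\]
Their augmentations are the first $2^j$ basis vectors.  So the power is
$(n.5)$-solvable by Lemma~\ref{lem:beta}~(2).

\smallskip
\emph{There are no further relations.}  Suppose a finite product
$\beta=\prod_\nu(\beta''_\nu)^{e_\nu}$ is $(n.5)$-solvable, where
$0\le e_\nu<2^{j_\nu}$ and not all $e_\nu$ are zero.  Let $\nu$ be the
least index with $e_\nu\ne0$, and write $q,k,b,f$ for
$q_\nu,k_\nu,b_\nu,f_\nu$.

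We use the tower of height $n$ ending in $\Sigma_{n-1}^q$.  Let $\phi$ be
the restriction of the character $\pi_1(P^q)\to\Z^q\subset R^q$ which
kills $\tilde x$ and sends the $y_l$ to the standard basis.  By
Corollary~\ref{cor:vanish}, $\lambda(M_n,\phi)=0$.  We map this class to
$L^0(\cM)$ by sending $\gamma\in R^q$ to the germ of
$\exp(\sqrt{-1}\,\gamma\cdot\theta)$.  Write
$s_l=\exp(\sqrt{-1}\,\theta_l)$ for $l$ modulo~$q$.  Choose $\theta^0$ so
that at this point
\[
s_{ib}=\begin{cases}-\bar\xi&\text{for odd }i,\\
  \xi&\text{for even }i,\end{cases}\qquad1\le i\le k,
\]
and all other $s_l$ equal~$1$.

We evaluate the formula of Lemma~\ref{lem:beta}~(3) with the help of
Lemma~\ref{lem:lifts}.  For $\nu'>\nu$, the number $b_{\nu'}$ is a
multiple of~$q$.  So all lifts of $y_{ib_{\nu'}}y_0^{-1}$ are
null-homologous in $P^q$, and $\beta''_{\nu'}$ contributes nothing.  The
contribution of $\beta''_\nu$ is the sum, over $l$ modulo $q$, of the
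classes $X$ of Lemma~\ref{lem:order} for the substitutions
\[
t_i=s_{ib+l}/s_l.
\]
For $l=0$ the $L_i$ are independent and $f(\theta^0)=0$, so $X$ has
order~$2^{j_\nu}$.  For $l\ne0$ we check that \eqref{eq:zeros} fails at
$\theta^0$ for some pair, so that $X=0$.
\begin{itemize}
\item Suppose $s_l=1$ at $\theta^0$.  Translation by $l$ does not
  preserve the set $\{b,2b,\dots,kb\}$ modulo $q=2kb$.  So $t_i=1$ for
  some~$i$.
\item Suppose $l=hb$ with $2\le h\le k$.  Then $t_{k-1}=t_k=1/s_l$.
\item Suppose $l=b$.  Then $t_k=-\xi$, which is neither $\xi$
  nor~$\bar\xi$.
\end{itemize}
Therefore the image of $\lambda(M_n,\phi)$ in $L^0(\cM)$ is $e_\nu$ times
an element of order~$2^{j_\nu}$.  It is nonzero, a contradiction.

Thus the $\beta''_\nu$ generate $\bigoplus_\nu\Z_{2^{j_\nu}}$.  This
subgroup meets the free abelian group generated by the $\beta_k$
trivially, which completes the proof.\qed

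\end{document}
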